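\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\W{\mathcal{W}}
\def\M{\mathcal{M}}
\def\LL{\mathcal{L}}
\def\id{\mathrm{id}}
\def\tr{\operatorname{tr}}
\def\str{\operatorname{str}}
\def\Ber{\operatorname{Ber}}
\def\adj{\operatorname{adj}}
\def\br#1{\langle #1\rangle}
\def\proof{\noindent\textbf{Proof:}\quad}
\def\pfill{\par\vskip3mm\noindent}
\def\qed{\ensuremath{\hfill\Box}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\begin{document}
\title{About the Eta--Invariants of Homogeneous Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We integrate an arbitrary multiplicative sequence of Pontryagin forms over a
ball whose boundary carries an arbitrary homogeneous metric. This extends a
theorem of Weingart from the Berger metrics to the three--parameter family of
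$\mathbf{Sp}(n)$--invariant metrics on $S^{4n-1}$ and to the
$\mathbf{Spin}(9)$--invariant metrics on $S^{15}$. For all these metrics we
obtain the signature $\eta$--invariant and the reduced Dirac
$\eta$--invariant in closed form.
\end{abstract}

\section{Introduction}
The $\eta$--invariant of Atiyah, Patodi and Singer \cite{aps} measures the
asymmetry of the spectrum of a Dirac operator. Its variation with the metric
is local, but it is given by a transgression form which is hard to evaluate
in high dimensions, even on a homogeneous space. The survey \cite{g2}
describes the available methods.

Among the homogeneous metrics on spheres the Berger metrics are well
understood. Their Dirac spectrum is due to Hitchin \cite{h1} and B\"ar
\cite{b}, and $\eta$--invariants in low dimensions were calculated by
Hitchin, Habel \cite{hab} and Bechtluft--Sachs \cite{bes}. Weingart \cite{w}
found a formula for all dimensions and all multiplicative sequences, which
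Dowker \cite{d} related to a conjecture of Habel. Savale \cite{s1,s2} treats
more general circle bundles over K\"ahler manifolds. Less is known about the
other homogeneous spheres. Left invariant metrics on $S^3$ are considered in
\cite{h2}. Goette \cite{g1} calculates $\eta$--invariants of normal
homogeneous metrics up to spectral flow and a local correction term, and
Ghosh \cite{gh} studies the Dirac $\eta$--invariant of the squashed
$7$--sphere by comparison with the round one. In this article we settle all
homogeneous spheres. To our knowledge no closed formula was available for
either of the two families below.

\pfill
Let $F(z)=1+O(z^2)$ be an even formal power series and write
$\log F(z)=f(z^2)=\sum_{l>0}f_lz^{2l}$. Extend a metric $h$ on the unit
sphere $S^{4n-1}$ to a collar metric on the ball $B^{4n}$, that is to a
metric which is a product near the boundary. The integral
$$
 \Phi_F(h)\;:=\;\int_{B^{4n}}F(TB^{4n},\nabla^{\mathrm{collar}})
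$$
of the multiplicative sequence of Pontryagin forms associated to $F$ depends
only on $h$ and the orientation. For balls of dimension not divisible by $4$
the integral vanishes trivially.

Let $g$ be the round metric. According to Ziller \cite{z} a homogeneous
metric on $S^{4n-1}$ belongs, up to isometry and scaling, to one of two
families. The first is
$$
 g^\rho\;:=\;g+\rho_1\,\gamma_1\otimes\gamma_1+\rho_2\,\gamma_2\otimes\gamma_2
 +\rho_3\,\gamma_3\otimes\gamma_3,\qquad\rho_i>-1,
$$
where $(\gamma_i)_P:=g(I_iP,\cdot)$ for orthogonal complex structures
$I_1,I_2,I_3=I_1I_2$ on $\R^{4n}$. We use the complex orientation. For every
cyclic permutation $(i,j,k)$ of $(1,2,3)$ put
\begin{gather*}
 \lambda_i:=1+\rho_i,\quad\sigma_i:=1-\rho_i,\quad\tau_i:=\rho_j+\rho_k,\quad
 \mu_i:=\lambda_j+\lambda_k-\lambda_i,\quad\nu_i:=\rho_i+\rho_j\rho_k,\\
 \alpha_i:=2\nu_i\Big(\mu_i-2+\frac{\mu_j\mu_k}{\lambda_1\lambda_2\lambda_3}\Big),
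 \qquad
 \beta_i:=2\Big(\frac{\nu_j\nu_k}{\lambda_i}-\rho_j\tau_j\sigma_k
 -\rho_k\tau_k\sigma_j\Big),\\
 u_i:=\rho_i^2,\qquad v_i:=\frac{\nu_i^2}{\lambda_j\lambda_k},\qquad
 w_i:=\tau_j\tau_k,\qquad q_i:=\beta_i\,(v_i-w_i).
\end{gather*}
We will see that $c:=\alpha_i-\beta_i$ does not depend on $i$. Define the
quadratic form $u:=\sum u_ix_i^2$ on $\R^3$, and likewise $v,w,q$. Finally
let $\LL_n$ send a power series in $x_1,x_2,x_3$ to $2n+1$ times the mean
over $S^2$ of its homogeneous part of degree $2n$. Explicitly
$$
 \LL_n\big[x_1^{2l_1}x_2^{2l_2}x_3^{2l_3}\big]\;=\;
 \frac{(2l_1-1)!!\,(2l_2-1)!!\,(2l_3-1)!!}{(2n-1)!!}
 \qquad\text{for }l_1+l_2+l_3=n.
$$

\begin{Theorem}[Values on Quaternionic Spheres]\label{quat}\hfill\break
For all $n\geq1$, all $\rho_1,\rho_2,\rho_3>-1$ and all $F$ the integral
$\Phi_F(g^\rho)$ equals
$$
 \LL_n\left[e^{2nf(u)+f(v)-f(w)}\left(1+\frac{|x|^2}{4n+2}
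 \Big(8n\rho_1\rho_2\rho_3f'(u)+c\,f'(v)+q\,\frac{f'(v)-f'(w)}{v-w}\Big)
 \right)\right],
$$
where the difference quotient is read as a power series in $v$ and $w$.
\end{Theorem}

\noindent
The Berger metrics form the line $\rho_2=\rho_3=0$. On this line
$u=v=w=\rho_1^2x_1^2$ and $c=q=0$, so that we recover Weingart's value
$\rho_1^{2n}\,\mathrm{res}_{z=0}[F(z)^{2n}z^{-2n-1}dz]$ from
\cite[Theorem 1.1]{w}. A residue formula holds on the diagonal as well:

\begin{Corollary}[Rescaling the Quaternionic Hopf Fibres]\label{diag}\hfill\break
If $\rho_1=\rho_2=\rho_3=\rho$ and $\lambda:=1+\rho$, then
$$
 \Phi_F(g^\rho)=\rho^{2n}\,\mathrm{res}_{z=0}\left[\frac{F(z)^{2n+1}}{F(2z)}
 \left(\frac{5n\lambda+4}4+\frac{(6n-1)\lambda+4}8\,\frac{zF'(z)}{F(z)}\right)
 \frac{dz}{z^{2n+1}}\right].
$$
\end{Corollary}

\noindent
The second family lives on $S^{15}$. Nine anticommuting symmetric involutions
$J_1,\ldots,J_9$ of $\R^{16}$ define the octonionic Hopf fibration
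$N:S^{15}\to S^8$ with components $N_i(P):=g(J_iP,P)$. Let $V$ be its
vertical bundle and put $g^\rho:=g+\rho\,g|_V$. The matrix of K\"ahler forms
$\psi_{ij}:=g(J_idP,J_jdP)$ was studied by Friedrich \cite{f} and by Parton
and Piccinni \cite{pp}. We orient $\R^{16}$ by the $16$--form $\tr\psi^8$,
which is non--zero by (\ref{norm}) below.

\begin{Theorem}[Values on the Octonionic Sphere]\label{oct}\hfill\break
For all $\rho>-1$ and all $F$ the metric $g^\rho$ on $S^{15}$ satisfies, with
$\lambda:=1+\rho$:
\begin{align*}
 \Phi_F(g^\rho)=\rho^8\Big(&-\frac{f_1^4}{24}
 +\frac{f_1^2f_2}2\,(1+18\lambda+108\lambda^2+144\lambda^3)\\
 &+\frac{f_2^2}2\,(143+1116\lambda+4356\lambda^2+8568\lambda^3)\\
 &-f_1f_3\,(1+27\lambda+189\lambda^2+234\lambda^3)\\
 &-f_4\,(83+636\lambda+2466\lambda^2+4896\lambda^3)\Big).
\end{align*}
\end{Theorem}

\noindent
Weingart's proof rests on an integrability condition satisfied by the
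distance spheres in $\mathbb{C}P^n$, and we do not use a condition of this
kind. Section \ref{trans} collects standard facts on transgression. In
Section \ref{geoq} we reduce the curvature traces of the first family, in all
dimensions at once, to supertraces of one matrix of size $3|3$. Its
Berezinian is calculated in Section \ref{solq}. For the second family we
derive the algebra of the relevant forms in Section \ref{geoo}, and in
Section \ref{solo} we pass to the normal bundle of an isometric embedding
into $\R^{25}$.

\pfill
As in \cite{w} the $\eta$--invariants follow from the index theorem
\cite{aps}. For $L(z)=z/\tanh z$ and $\widehat A(z)=\frac z2/\sinh\frac z2$
it says that $\Phi_L-\eta_{\mathrm{sign}}$ is the signature $0$ of the ball,
and that $\Phi_{\widehat A}-\frac12(\eta_D+\dim\ker D)$ is an integer. Here
$\eta_{\mathrm{sign}}$ belongs to the signature operator on even forms and
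$\eta_D$ to the untwisted Dirac operator. The integer vanishes for $g$. It is
constant along paths of positive scalar curvature, because there $\ker D=0$
by the Lichnerowicz formula and $\eta_D$ is continuous. Hence:

\begin{Corollary}[Eta Invariants of Homogeneous Spheres]\hfill\break
For every homogeneous metric on $S^{4n-1}$ Theorems \ref{quat} and \ref{oct}
calculate
$$
 \eta_{\mathrm{sign}}=\Phi_L\qquad\text{and}\qquad
 \eta_D+\dim\ker D\equiv2\Phi_{\widehat A}\mod2\Z.
$$
If the metric is joined to $g$ by metrics of positive scalar curvature, then
$\eta_D=2\Phi_{\widehat A}$ exactly.
\end{Corollary}

\noindent
By O'Neill's formula the last condition holds if the Hopf fibres are rescaled
uniformly by $\lambda\leq1$. For general metrics we do not determine the even
integer missing from the Dirac formula. On $S^7$ Corollary \ref{diag} gives
$$
 \eta_{\mathrm{sign}}=\rho^4\,\frac{39+97\lambda}{45},\qquad
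 2\Phi_{\widehat A}=-\rho^4\,\frac{3+4\lambda}{2880},
$$
and on $S^{15}$ Theorem \ref{oct} gives
\begin{align*}
 \eta_{\mathrm{sign}}&=\rho^8\,
 \frac{13865+104535\lambda+395505\lambda^2+800697\lambda^3}{14175},\\
 2\Phi_{\widehat A}&=\rho^8\,
 \frac{-5+360\lambda-1440\lambda^2+96\lambda^3}{232243200}.
\end{align*}

\section{Transgression of Multiplicative Sequences}\label{trans}
We omit the wedge in products of forms. For vector valued forms we write
$g(X,Y)=\sum X^\mu Y^\mu$ in an orthonormal frame, and $XY^T$ is the matrix
with entries $X^\mu Y^\nu$. The power sums of a connection with curvature $R$
are the closed forms $s_l:=\frac{(-1)^l}2\tr R^{2l}$. By the definition of
multiplicative sequences
\begin{equation}\label{phi}
 \Phi_F(h)\;=\;(2\pi)^{-2n}\int_{B^{4n}}\exp\Big(\sum_{l>0}f_ls_l\Big).
\end{equation}
The integral of a product of power sums over a compact manifold depends only
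on the bundle and on the restriction of the connection to the boundary.
Indeed the transgression form of two connections vanishes on a submanifold on
which they agree.

\begin{Lemma}[Reduction to the Boundary]\label{bdry}\hfill\break
Let $\nabla^t$, $t\in[0,1]$, join the Levi--Civita connections of $g$ and
$h$, and put
$$
 T_l:=(-1)^l\,l\int_0^1\tr\big(\dot\nabla^t(R^t)^{2l-1}\big)\,dt.
$$
Then $dT_l=s_l(h)$, and for $l_1+\ldots+l_r=n$ we have
$$
 \int_{B^{4n}}s_{l_1}\cdots s_{l_r}
 =\int_{[0,1]\times S^{4n-1}}s_{l_1}\cdots s_{l_r}
 =\int_{S^{4n-1}}T_{l_1}\,s_{l_2}(h)\cdots s_{l_r}(h).
$$
On the cylinder any connection with the given boundary values may be used.
For $r\geq2$ the form $T_{l_1}$ may be replaced by any primitive of
$s_{l_1}(h)$.
\end{Lemma}

\proof
For $h=g$ the integral over the ball vanishes, since the collar metric can be
chosen invariant under a reflection. Attaching a cylinder to this ball proves
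the first equality. The round curvature $\id\,\id^T$ has square zero, so
$s_l(g)=0$. Replacing the upper limit $1$ in $T_l$ by $t$ therefore defines a
primitive of $s_l(dt\,\partial_t+\nabla^t)$ on the cylinder, and this
primitive vanishes at $t=0$. The remaining claims follow from Stokes'
Theorem.\qed

\pfill
We need two more standard facts. Let $\pi$ be a field of orthogonal
projections in a trivial bundle. The projected connections on its image and
kernel have curvatures $\pi(d\pi)^2$ and $(1-\pi)(d\pi)^2$. Since $\pi$
commutes with $(d\pi)^2$ and $\tr(d\pi)^{2l}=0$, we have as in \cite{cs}
\begin{equation}\label{compl}
 s_l(\operatorname{im}\pi)=-s_l(\ker\pi).
\end{equation}
Secondly, for constant vector valued forms $X,Y$ on $\R^{4n}$ the mean over
$P\in B^{4n}$ satisfies
\begin{equation}\label{mean}
 \operatorname{mean}\,g(P,X)\,g(P,Y)=\frac{g(X,Y)}{4n+2}.
\end{equation}

\section{Geometry of Quaternionic Spheres}\label{geoq}
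Let $P$ be the position vector of $S^{4n-1}$, and let $H$ be the orthogonal
complement of the fields $C_i:=I_iP$ in the tangent bundle. The soldering
form splits as $\id=dP=\theta_0+\sum\gamma_iC_i$, where $\theta_0$ takes
values in $H$. Put
$$
 \theta_i:=I_i\theta_0,\qquad
 \omega_i:=g(\theta_i,\theta_0)=g(\theta_j,\theta_k),\qquad
 x_i:=d\gamma_i,\qquad y_i:=\gamma_j\gamma_k.
$$
Then $x_i=g(I_idP,dP)=\omega_i+2y_i$. The projection $\nabla^H$ of the
trivial connection to $H$ commutes with the $I_i$, and the $H$--component of
$ddP=0$ reads $d^{\nabla^H}\theta_0=\sum\gamma_i\theta_i$.

With $\gamma^\rho:=\sum\rho_i\gamma_iI_i$ the Levi--Civita connection of
$g^\rho$ is given, for sections $Y$ of $H$, by
\begin{equation}\label{lc}
 \nabla^\rho C_i=\lambda_i\theta_i+\frac{\mu_j}{\lambda_k}\gamma_jC_k
 -\frac{\mu_k}{\lambda_j}\gamma_kC_j,\qquad
 \nabla^\rho Y=\nabla^HY+\gamma^\rho Y-\sum_ig(\theta_i,Y)C_i.
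\end{equation}
This connection is visibly metric for $g^\rho$. Its covariant exterior
derivative $D$ satisfies
\begin{equation}\label{dth}
 \begin{aligned}
 D\theta_0&=\textstyle\sum_i(\lambda_i\gamma_i\theta_i-\omega_iC_i),\\
 D\theta_i&=-\lambda_i\gamma_i\theta_0+\sigma_j\gamma_j\theta_k
 -\sigma_k\gamma_k\theta_j+\omega_kC_j-\omega_jC_k,
 \end{aligned}
\end{equation}
so its torsion $D\,\id=\sum(2-\frac{\mu_j+\mu_k}{\lambda_i})y_iC_i$ vanishes.

Let $\W$ be the Weil algebra, the free graded commutative algebra on symbols
$\gamma_i$ of degree $1$ and $x_i=d\gamma_i$ of degree $2$. The element
$\delta:=d(\gamma_1\gamma_2\gamma_3)=\sum x_iy_i$ has square zero. Let $\M$
be the free $\W$--module on the symbols $C_1,C_2,C_3$ of degree $0$ and
$\theta_0,\ldots,\theta_3$ of degree $1$. For every $n$ we can evaluate
elements of $\W$ and $\M$ as forms on $S^{4n-1}$.

\begin{Lemma}[Calculations in the Weil Algebra]\label{weil}\hfill
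\begin{enumerate}
\item[(a)] Every closed even element of $\W$ has the form $p(x)+p'(x)\delta$
 with polynomials $p,p'$.
\item[(b)] If $T\in\W$ has degree $4n-1$ and $dT=p+p'\delta$, then
 $$\int_{S^{4n-1}}T=(2\pi)^{2n}\,\LL_n\Big[p+\frac{|x|^2}{4n+2}\,p'\Big].$$
\item[(c)] In any fixed degree the evaluation of $\W$ and of $\M$ is
 injective for all large $n$.
\end{enumerate}
\end{Lemma}

\proof
An even element $p+\sum p_iy_i$ is closed if and only if $p_ix_j=p_jx_i$ for
all $i,j$. This means $p_i=p'x_i$ and proves (a).

For (b) extend $\gamma_i=g(I_iP,dP)$ to $\R^{4n}$. A homogeneous polynomial
$p$ of degree $2n$ then satisfies the identity of constant forms
\begin{equation}\label{top}
 p(x)=\LL_n[p]\;x_1^{2n}.
\end{equation}
It suffices to check this for $p=(\sum e_ix_i)^{2n}$ with $|e|=1$, since
these powers span. In this case $\LL_n[p]=1$, and $\sum e_ix_i$ is twice the
K\"ahler form of the complex structure $\sum e_iI_i$, which proves
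(\ref{top}). Moreover $\int_{B^{4n}}x_1^{2n}=(2\pi)^{2n}$, and by
(\ref{mean}) the mean of $y_i$ is $x_i/(4n+2)$. Now apply Stokes' Theorem.

For (c) use the free generators $\gamma_i,\omega_i$ of $\W$. At a point the
$\gamma_i$ are independent vertical covectors, while the $\omega_i$ and
$\theta_0,\ldots,\theta_3$ are forms on $H\cong\R^{4n-4}$. So we need only
exclude relations $p_0(\omega)=0$ and $\sum_{a=0}^3p_a(\omega)\theta_a=0$
with homogeneous $p_a$. Multiplying by the conjugate of the quaternion
$p_0+\sum p_iI_i$ we obtain in both cases $p(\omega)\theta_0=0$ for
$p=\sum p_a^2$. For large $n$ the form $p(\omega)$ is not of top degree on
$H$, so $p(\omega)=0$. Multiply by a power of $|\omega|^2$ and apply
(\ref{top}) on $H$. Then $p$ has mean zero on $S^2$, and all $p_a$
vanish.\qed

\pfill
Equations (\ref{lc}), (\ref{dth}) and the Leibniz rule define $D$ on $\M$,
independently of $n$. Since $D\,\id=0$, the $\W$--linear operator $D^2$
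descends to $\M/\W\,\id$. Let $M$ be its matrix in the basis
$C_1,C_2,C_3\,|\,\theta_1,\theta_2,\theta_3$, with coefficients written on
the left. The supertrace $\str$ is the trace of the upper left block minus
that of the lower right block.

\begin{Lemma}[Reduction to a Supermatrix]\label{red}\hfill\break
The elements $\str M^l\in\W$ are closed, and they vanish for odd $l$. For
every $n\geq1$ the forms $T_l$ of the path $\nabla^{t\rho}$ are evaluations
of elements $T_l\in\W$, which satisfy in $\W$
$$
 dT_l=2n\,U^l+\frac{(-1)^l}2\str M^{2l},\qquad
 U:=u+4\rho_1\rho_2\rho_3\,\delta.
$$
\end{Lemma}

\proof
Let the quaternions act on $H$ through the $I_i$ and by zero on the $C_i$.
Call a form elementary if it is a $\W$--linear combination of the $XY^T$,
where $X$ and $Y$ are among the seven generators of $\M$. The product of an
elementary form with an elementary form or a quaternion is elementary, and
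$\tr XY^T=g(X,Y)$ comes from $\W$. These rules do not involve $n$, whereas a
quaternion $z$ has trace $4(n-1)\operatorname{Re}z$.

Extend $\nabla^H$ by declaring the $C_i$ parallel. Its exterior derivative
preserves elementary forms, again by rules independent of $n$. By (\ref{lc})
the difference $\nabla^\rho-\nabla^H-\gamma^\rho$ is elementary. The round
curvature $\id\,\id^T$ is elementary, hence so is the curvature of
$\nabla^H$. Therefore the curvature $R$ of $\nabla^\rho$ differs by an
elementary form, with coefficients independent of $n$, from
$$
 R_0:=d\gamma^\rho+(\gamma^\rho)^2=\sum_i(\rho_ix_i+2\rho_j\rho_ky_i)I_i,
 \qquad R_0^2=-U.
$$
It follows that $T_l$ is the evaluation of $T_l'+nT_l''$ with
$T_l',T_l''\in\W$ independent of $n$.

Elementary forms and quaternions act on $\M$ by the same rules, and by Lemma
\ref{weil}(c) the action of $R$ is $D^2$. An even form $XpY^T$ with $p\in\W$
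has trace $(-1)^{\deg X}p\,g(Y,X)$, which is also its supertrace on $\M$. A
quaternion $z$ has supertrace $-4\operatorname{Re}z$. Applying this to the
elementary form $R^l-R_0^l$ and using $D^2\id=0$ we get
$$
 \tr R^l=4n\operatorname{Re}R_0^l+\str M^l
$$
on $S^{4n-1}$. The left side is closed, and it is zero for odd $l$. Together
with $dT_l=s_l$ and Lemma \ref{weil}(c) this proves all claims for large $n$.
Both sides of the formula for $dT_l$ are affine in $n$, so it holds in $\W$
for every $n$.\qed

\section{Solution of the Quaternionic Transgression Problem}\label{solq}
We work in the completion of $\W$ with respect to the degree. The supertraces
are generated by the Berezinian \cite{ber}, which in terms of the four blocks
of $M$ reads
\begin{equation}\label{ber}
 \Ber(1-M)=\exp\Big(-\sum_{l>0}\frac{\str M^l}l\Big)
 =\frac{\det\big(1-M_{00}-M_{01}(1-M_{11})^{-1}M_{10}\big)}{\det(1-M_{11})}.
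\end{equation}
The same expression with the indices $0$ and $1$ exchanged equals
$\Ber(1-M)^{-1}$.

\begin{Lemma}[Berezinian of the Curvature]\label{berl}\hfill\break
The difference $c=\alpha_i-\beta_i$ is independent of $i$, and
$$
 \log\Ber(1-M)=\log\frac{1+v}{1+w}
 +\delta\,\Big(\frac c{1+v}-\frac q{(1+v)(1+w)}\Big).
$$
\end{Lemma}

\proof
Read $\lambda,\mu,\nu,\sigma,\tau$ as diagonal matrices and
$C,\theta,\gamma,x,y$ as columns with three entries. Let $[e]$ be the matrix
of the cross product $e\times\cdot\,$. Substituting
$\theta_0=-\sum\gamma_iC_i$ into (\ref{dth}) we find
\begin{equation}\label{sys}
 DC=\lambda\theta+[\mu\gamma]\lambda^{-1}C,\qquad
 D\theta=[\sigma\gamma]\theta+(\sigma[y]-[x])C.
\end{equation}
For distinct $i,j,k$ we have
$\lambda_i\lambda_j-\mu_k=\nu_k=\mu_j-\lambda_i\sigma_j$ and
$\lambda_k-\sigma_j=\tau_i$, and moreover $dy=x\times\gamma$. Applying $D$
again therefore gives
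\begin{align*}
 M_{00}&=-[\nu x]\lambda^{-1}+\lambda\sigma[y]-([\mu\gamma]\lambda^{-1})^2,
 &M_{01}&=-[\gamma]\nu,\\
 M_{10}&=\sigma[x\times\gamma]+[\sigma\gamma][x]-[x][\mu\gamma]\lambda^{-1},
 &M_{11}&=-\tau[x]+\sigma[y]\lambda-[\sigma\gamma]^2.
\end{align*}
In $M_{10}$ we have dropped a multiple of $\gamma_1\gamma_2\gamma_3$, which
is killed by $M_{01}$ in (\ref{ber}).

The parts $A:=-[\nu x]\lambda^{-1}$ and $A':=-\tau[x]$ without $\gamma$
satisfy $\det(1-A)=1+v$ and $\det(1-A')=1+w$. A product of four $\gamma_i$
vanishes, so (\ref{ber}) expands to
$$
 \Ber(1-M)=\frac{1+v+\epsilon}{1+w+\epsilon'}
 -\frac{\tr\big(\adj(1-A)\,M_{01}\adj(1-A')\,M_{10}\big)}{(1+w)^2},
$$
where $\epsilon,\epsilon'$ are linear in $y$ and of degree at most $6$. Hence
$Z:=(1+w)^2\big(\Ber(1-M)-\frac{1+v}{1+w}\big)$ is linear in $y$ and of
degree at most $12$. Its part of degree $12$ is
$-\tr(\adj(A)M_{01}\adj(A')M_{10})$. This vanishes, because $\adj[e]=ee^T$
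and $(\nu x)^T[\gamma](\nu x)=0$.

By Lemma \ref{red} the element $Z$ is closed and lives in degrees divisible
by $4$. So Lemma \ref{weil}(a) gives $Z=(c'+b)\delta$ with a constant $c'$
and a quadratic form $b(x)$. Changing the signs of
$\gamma_i,x_i,C_i,\theta_i$ for two values of $i$ preserves (\ref{sys}) and
$\delta$. Hence $b=\sum b_ix_i^2$ is diagonal.

To find $c'$ and $b_3$ we set $x_1=x_2=\gamma_3=0$, so that $\delta=x_3y_3$.
Then $M$ splits into two blocks. With
$e:=\mu_1\mu_2/(\lambda_1\lambda_2\lambda_3)$ the block of
$C_1,C_2,\theta_3$ is
$$
 \begin{pmatrix}
 0&\frac{\nu_3}{\lambda_2}x_3-\lambda_1(\sigma_1-e)y_3&-\nu_3\gamma_2\\
 -\frac{\nu_3}{\lambda_1}x_3+\lambda_2(\sigma_2-e)y_3&0&\nu_3\gamma_1\\
 (\rho_3-\rho_1)x_3\gamma_1&(\rho_3-\rho_2)x_3\gamma_2&0
 \end{pmatrix}
$$
and the block of $\theta_1,\theta_2,C_3$ is
$$
 \begin{pmatrix}
 0&\tau_1x_3-2\sigma_1\rho_2y_3&-\frac{\nu_2}{\lambda_3}x_3\gamma_1\\
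 -\tau_2x_3+2\sigma_2\rho_1y_3&0&-\frac{\nu_1}{\lambda_3}x_3\gamma_2\\
 \nu_1\gamma_2&-\nu_2\gamma_1&0
 \end{pmatrix}.
$$
Write $m_{ij}$ for the entries of a block. The expression
$1-m_{12}m_{21}-m_{13}m_{31}-m_{23}m_{32}$ is the factor which the first
block contributes to $\Ber(1-M)$, and the factor which the second block
contributes to its inverse. Thus
$$
 \Ber(1-M)\big|_{x_1=x_2=\gamma_3=0}
 =\frac{1+v_3x_3^2+\alpha_3\delta}{1+w_3x_3^2+\beta_3\delta}.
$$
We read off $c'=\alpha_3-\beta_3$ and
$b_3=\alpha_3w_3-\beta_3v_3=c'w_3-q_3$. By cyclic symmetry the same holds for
the other indices. So $Z=(c(1+w)-q)\delta$, and the claim follows on taking
logarithms.\qed

\pfill
\textbf{Proof of Theorem \ref{quat}:}\quad
We separate Lemma \ref{berl} by degree and insert it into Lemma \ref{red}:
$$
 dT_l=2nu^l+v^l-w^l+l\,\delta\Big(8n\rho_1\rho_2\rho_3u^{l-1}+cv^{l-1}
 +q\,\frac{v^{l-1}-w^{l-1}}{v-w}\Big).
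$$
By (\ref{phi}) and Lemma \ref{bdry} we have $(2\pi)^{2n}\Phi_F(g^\rho)=\int T$
for an element $T\in\W$, whose differential is the part of degree $4n$ of
$\exp\sum f_l\,dT_l$. Expand the exponential using $\delta^2=0$ and apply
Lemma \ref{weil}(b).\qed

\pfill
\textbf{Proof of Corollary \ref{diag}:}\quad
Here $u=v=\frac w4=\rho^2|x|^2$, $\alpha_i=2\rho^3$ and
$\beta_i=10\rho^3-6\rho^2$. Put $K(z):=F(z)^{2n+1}/F(2z)$ and
$\chi(z):=z^2f'(z^2)=\frac{zF'(z)}{2F(z)}$. By Theorem \ref{quat} the value
$\Phi_F(g^\rho)$ is $\rho^{2n}$ times the coefficient of $z^{2n}$ in
$$
 K(z)\Big(2n+1+(4n+1)\rho\,\chi(z)-\frac{5\rho-3}4\,\chi(2z)\Big).
$$
Since $\frac12zK'=((2n+1)\chi(z)-\chi(2z))K$, this coefficient does not change
if we replace $\chi(2z)$ by $(2n+1)\chi(z)-n$.\qed

\section{Geometry of the Octonionic Sphere}\label{geoo}
From now on we reuse letters for objects on $S^{15}$. Write
$J_u:=\sum u_iJ_i$. As $|N|=1$ we have $J_NP=P$, and the $(+1)$--eigenspace
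of $J_N$ is $\R P\oplus V$. The map $u\mapsto J_uP$ is an isometry from
$E:=N^\perp\subset\R^9$ onto the $(-1)$--eigenspace. With $\theta:=\frac12dN$
we have $dP=\xi+J_\theta P$, where $\xi=\sum\gamma_iC_i$ in a local
orthonormal frame $C_1,\ldots,C_7$ of $V$.

For $C\in V$ define an endomorphism $I_C$ of $E$ by $J_uC=J_{I_Cu}P$. It is
skew with $|I_Cu|=|C||u|$, so the $I_i:=I_{C_i}$ are seven anticommuting
complex structures on $E$. We recall their standard properties. The product
$I_1\cdots I_7$ is $\pm1$. Products of one to six distinct $I_i$ are trace
free, and products of three or four are symmetric. The $I_i$ and the
$I_iI_j$, $i<j$, form an orthogonal basis of the skew endomorphisms. Put
$$
 \gamma:=\sum\gamma_iI_i,\qquad\omega:=\sum g(I_i\theta,\theta)I_i,\qquad
 \Theta:=\theta\theta^T,\qquad Q:=\omega-\gamma^2.
$$
For an endomorphism valued form $K$ let
$\br K:=g(K\theta,\theta)=\tr(K\Theta)$. Then
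\begin{equation}\label{rank}
 \Theta K\theta=-\br K\,\theta.
\end{equation}
The form $\Sigma:=\Theta+\frac18\omega$ satisfies $\tr(I_i\Sigma)=0$, so it
takes values in the span of the $I_iI_j$, $i<j$. We write
$Y\wedge N:=YN^T-NY^T$. The trivial connection on $\R^9=E\oplus\R N$ is then
$\nabla^0+2\,\theta\wedge N$, where $\nabla^0$ is its block diagonal part.
Note that $\nabla^0\theta=0$.

\begin{Lemma}[Structure Equations]\label{struc}\hfill\break
On $S^{15}$ the matrices $\Gamma_{ij}:=g(J_iP,J_jdP)$ and $\psi=d\Gamma$
satisfy
$$
 \Gamma=\gamma-\theta\wedge N,\qquad\psi=Q+4\Theta+2\,\gamma\theta\wedge N,
$$
and $\nabla^0\gamma=Q$. The connection
$D^{\varepsilon,t}:=\nabla^0+\varepsilon\gamma+t\,\theta\wedge N$ has curvature
\begin{equation}\label{curv}
 R^{\varepsilon,t}=(4-t^2)\Theta+\varepsilon\omega
 -\varepsilon(1-\varepsilon)\gamma^2+\varepsilon t\,\gamma\theta\wedge N.
\end{equation}
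\end{Lemma}

\proof
For $u\in E$ we have
$$
 J_udP=J_{\gamma u}P+g(u,\theta)P-\sum_ig(u,I_i\theta)C_i,\qquad
 J_NdP=\xi-J_\theta P.
$$
Taking scalar products gives the formula for $\Gamma$ and
$\psi=-\gamma^2+\Theta-\sum I_i\Theta I_i+2\gamma\theta\wedge N$. From
$\sum I_i\Sigma I_i=-3\Sigma$ and $\sum I_i\omega I_i=5\omega$ we get
$-\sum I_i\Theta I_i=3\Theta+\omega$, which proves the formula for $\psi$.
Next $d(\theta\wedge N)=-4\Theta$, so the $E$--block of
$d\gamma=\psi-4\Theta$ is $Q$. Finally (\ref{curv}) follows from
$(\theta\wedge N)^2=-\Theta$ and the flatness of $D^{0,2}$.\qed

\pfill
All traces we need can be expressed through the scalar forms
$$
 a:=\br\gamma,\quad b:=\br{\gamma^2},\quad a_5:=\br{\gamma^5},\quad
 a_6:=\br{\gamma^6},\quad\Omega:=\br\omega,\quad m:=\br{\gamma\omega},\quad
 \zeta:=\tfrac18\tr\gamma^7.
$$
Their vertical and horizontal degrees are $(1,2)$, $(2,2)$, $(5,2)$, $(6,2)$,
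$(0,4)$, $(1,4)$ and $(7,0)$. We use without mention that $a^2=0$, that
$\br{\gamma^j}=0$ for $j=0,3,4,7$, and that a product vanishes if its
vertical degree exceeds $7$ or its horizontal degree exceeds $8$. The trace
of $\gamma^j\omega$ vanishes except for $\tr(\gamma\omega)=-8a$ and
$\tr(\gamma^6\omega)=-8a_6$. The latter value holds because $\gamma^6$ lies
in the span of the $I_i$ and is thus orthogonal to $\Sigma$.

\begin{Lemma}[Relations between the Basic Forms]\label{rel}\hfill\break
We have $bm=\Omega m=ab\Omega=b^2\Omega=0$ and
\begin{gather*}
 am=2b\Omega,\qquad\Omega a_5=3ab^2,\qquad\Omega a_6=-9b^3,\\
 ma_5=6b^3,\qquad aa_6=-3ba_5,\qquad\zeta\Omega^2=63ab^3,\\
 da=\Omega-b,\qquad d(a\Omega)=\Omega^2+3b\Omega,\qquad d(ab)=5b\Omega-b^2,\\
 da_5=15b^2-a_6,\qquad d\zeta=-7a_6.
\end{gather*}
Moreover $ab^3$ is a volume form of total volume $(2\pi)^8$.
\end{Lemma}

\proof
The Clifford relations give $\omega^2=-\Omega$ and
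$\gamma\omega+\omega\gamma=-2a$, and by induction
\begin{equation}\label{comm}
 \omega\gamma^j=(-1)^j\gamma^j\omega-2j\,a\gamma^{j-1}.
\end{equation}
The odd form $Y:=\Sigma\gamma-\gamma\Sigma$ takes values in the span of the
$I_i$. Hence $\gamma Y-Y\gamma$ is a scalar, and taking its trace we find
$2\gamma\Sigma\gamma-\gamma^2\Sigma-\Sigma\gamma^2=-\frac b2$. Applied to
$\theta$ this identity becomes $\gamma^2\omega\theta=(3b+6a\gamma)\theta$ by
(\ref{rank}) and (\ref{comm}). Therefore
\begin{equation}\label{fierz}
 \omega\gamma^j\theta=\big((-1)^j3b\,\gamma^{j-2}+(6-2j)\,a\gamma^{j-1}\big)\theta
 \qquad\text{for }j\geq2.
\end{equation}
In particular the forms $\br{\omega\gamma^j}$ for $j=0,\ldots,7$ are
\begin{equation}\label{list}
 \Omega,\quad-m,\quad0,\quad-3ab,\quad3b^2,\quad0,\quad-6aa_5,\quad-3ba_5-8aa_6.
\end{equation}
Multiply (\ref{fierz}) by $\omega$ and pair with $\theta$. For $j=2,3,5,6$
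this gives the stated values of $am$, $bm$, $\Omega a_5$ and $\Omega a_6$,
and $ab\Omega=b^2\Omega=0$ follows. Since $\gamma^7=\zeta$ is a scalar,
(\ref{comm}) implies $\zeta\Omega=\br{\omega\gamma^7}=-7aa_6$. This yields
$\zeta\Omega^2$, and comparison with (\ref{list}) yields $aa_6$.

For the differentials we use $d\br K=\br{\nabla^0K}$ and $\nabla^0\gamma=Q$.
We get $da=\Omega-b$ and $d\Omega=db=-2m$, and from these $d(a\Omega)$ and
$d(ab)$. For odd $j$ equation (\ref{comm}) gives
$$
 \nabla^0\gamma^j=j\gamma^{j-1}\omega-j(j-1)\,a\gamma^{j-2}-\gamma^{j+1},
$$
which proves the formulas for $da_5$ and $d\zeta$. Now $dd(a\Omega)=0$ reads
$\Omega m=0$, and the differential of $\Omega a_5=3ab^2$ reads
$-2ma_5+9b^3=-3b^3$.

For a unit vector $e\in\R^7$ the form $\sum e_i\,g(I_i\theta,\theta)$ is twice
a K\"ahler form on the horizontal space. Its fourth power is thus $2^4\,4!$
times a horizontal volume form independent of $e$. The mean of this power
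over $S^6$ is $\Omega^2/21$. Together with
$\zeta=\pm7!\,\gamma_1\cdots\gamma_7$ we obtain
$ab^3=\pm128\cdot7!\;\mathrm{vol}_g$, and $S^{15}$ has volume
$2\pi^8/7!$.\qed

\section{Special Values in Dimension Sixteen}\label{solo}
Up to rescaling, the curvatures (\ref{curv}) belong to the family
$$
 \Psi:=Q+\ell\,\Theta+\sqrt\kappa\;\gamma\theta\wedge N
$$
with real parameters $\ell$ and $\kappa>0$. We treat $\Psi$ as a perturbation
of $Q$ of low rank. The product formula (\ref{prod}) below is an analogue of
the formula for $\xi^t$ in \cite[Lemma 4.2]{w}.

\begin{Lemma}[Traces of the Model Curvature]\label{model}\hfill\break
We have
\begin{align*}
 \tfrac12\tr\Psi^2&=(\ell-4)\Omega+(\kappa-\ell)b,\\
 \tfrac14\tr\Psi^4&=(2-\ell-\tfrac{\ell^2}2)\Omega^2
 +(11\ell+\ell^2-\kappa+4\kappa\ell)b\Omega\\
 &\qquad+(9\ell-\tfrac{\ell^2}2+6\kappa+\tfrac{\kappa^2}2)b^2
 +(8-\ell+\kappa)a_6,\\
 \tfrac16\tr\Psi^6&=(240-90\ell-\tfrac{\ell^3}3+54\kappa+6\kappa^2
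 +\tfrac{\kappa^3}3-12\kappa\ell)\,b^3,
\end{align*}
and $g(\Psi^7N,\theta)=\sqrt\kappa\,\Pi(\ell,\kappa)\,ab^3$ with
$$
 \Pi(\ell,\kappa):=180+114\ell-4\ell^2+\ell^3+(102+5\ell+\ell^2)\kappa
 +(14+\ell)\kappa^2+\kappa^3.
$$
\end{Lemma}

\proof
We begin with the traces of the powers of $Q$. By (\ref{comm}), exchanging
$\omega$ and $\gamma^2$ in a word produces $a$ times a word of odd degree in
$\gamma$. In the presence of the factor $a$ the forms $\gamma$ and $\omega$
anticommute, and $a\tr\gamma^j=a\tr(\gamma^j\omega)=0$ for odd $j$. So the
binomial formula applies under the trace:
\begin{equation}\label{trq}
 \tr Q^2=-8\Omega,\qquad\tr Q^4=8\Omega^2+32a_6,\qquad\tr Q^6=1440b^3.
\end{equation}

Next put $e_\pm:=-\Omega\mp6b$. Equations (\ref{comm}) and (\ref{fierz}) give
the recursion
$$
 Q^2\gamma^j\theta=\big(e_\pm\gamma^j+(4j-8)\,a\gamma^{j+1}+\gamma^{j+4}\big)\theta
$$
for $j\geq0$, with $e_+$ for even and $e_-$ for odd $j$. Iterating it we find
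\begin{align*}
 Q^4\theta&=(e_+^2+16a\Omega\gamma+2e_+\gamma^4)\theta,\\
 Q^4\gamma\theta&=(e_-^2\gamma+8a\Omega\gamma^2+2e_-\gamma^5+8a\gamma^6)\theta,\\
 Q^6\gamma\theta&=(216b^3\gamma-144ab^2\gamma^2+3e_-^2\gamma^5
 +(96ab-24a\Omega)\gamma^6)\theta.
\end{align*}
Since $Q$ is skew, $\br{Q^j}$ vanishes for even $j$ and
$\br{\gamma Q^j\gamma}$ for odd $j$, while
$\br{\gamma Q^j}=(-1)^j\br{Q^j\gamma}$. Using (\ref{list}) for the odd powers
and simplifying with Lemma \ref{rel} we obtain for $G:=(1-Q)^{-1}$
\begin{align*}
 G_0:=\br G&=(\Omega-b)+(-\Omega^2+11b\Omega+9b^2-a_6)-90b^3,\\
 G_1:=\br{G\gamma}&=a-m+(a_5+2ab-a\Omega)+(30ab^2-12ba_5)+180ab^3,\\
 G_2:=\br{\gamma G\gamma}&=b+(-b\Omega+6b^2+a_6)+54b^3,
\end{align*}
and $\br{\gamma G}G_1=(G_1+2m)G_1=-4b\Omega+12b^3$.

Now we add the perturbation. By (\ref{rank}) we have
$\tr(G\Theta)^j=-(-G_0)^j$, and hence
$\det(1-\ell G\Theta)=(1+\ell G_0)^{-1}$. The same rule shows
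$$
 (1-Q-\ell\Theta)^{-1}\gamma\theta=K\theta,\qquad
 K:=G\Big(\gamma-\frac{\ell G_1}{1+\ell G_0}\Big),\qquad
 \br K=\frac{G_1}{1+\ell G_0}.
$$
The Schur complement of the $E$--block of $1-\Psi$ is therefore
$$
 \Delta=1+\kappa\,g(\gamma\theta,K\theta)=1-\kappa\br{\gamma K}
 =1-\kappa G_2+\kappa\ell\,(-4b\Omega+12b^3).
$$
Here we used that the last bracket is annihilated by $G_0$. It is annihilated
by $G_2$ and by itself as well, so that
$$
 \sum_{l>0}\frac{\tr\Psi^{2l}}{2l}=\sum_{l>0}\frac{\tr Q^{2l}}{2l}
 +\log(1+\ell G_0)-\log(1-\kappa G_2)+\kappa\ell\,(4b\Omega-12b^3).
$$
Together with (\ref{trq}) this gives the three traces.

Finally $(1-\Psi)^{-1}N=\Delta^{-1}(N+\sqrt\kappa\,K\theta)$. The last term of
$\Delta$ is a multiple of the odd form $G_1$, so
\begin{equation}\label{prod}
 g\big((1-\Psi)^{-1}N,\theta\big)
 =\frac{\sqrt\kappa\;G_1}{(1+\ell G_0)(1-\kappa G_2)}.
\end{equation}
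The components of $G_1/(1+\ell G_0)$ in degrees $3,7,11,15$ are
\begin{gather*}
 a,\qquad a_5+(2+\ell)ab-(1+\ell)a\Omega,\\
 (30-10\ell+\ell^2)ab^2-(12+2\ell)ba_5,\qquad
 (180+114\ell-4\ell^2+\ell^3)ab^3.
\end{gather*}
Those of $1/(1-\kappa G_2)$ in degrees $12,8,4,0$ are
$$
 (54\kappa+12\kappa^2+\kappa^3)b^3,\qquad
 \kappa(-b\Omega+6b^2+a_6)+\kappa^2b^2,\qquad\kappa b,\qquad1.
$$
The four products add up to $\Pi(\ell,\kappa)\,ab^3$.\qed

\pfill
For $\ell=\kappa=4$ we have $\Psi=\psi$ and $\Pi(4,4)=1540$, so that
$g(\psi^7N,dN)=6160\,ab^3$. The forms $N$, $\Gamma$ and $\psi$ are defined on
all of $\R^{16}$, and $\psi$ is constant. By (\ref{mean}) the mean of
$dN_i\,dN_j$ over the ball is $\frac29\psi_{ij}$. Two applications of Stokes'
Theorem thus give
\begin{equation}\label{norm}
 \int_{S^{15}}\tr(\Gamma\psi^7)=\int_{B^{16}}\tr\psi^8
 =\frac92\int_{B^{16}}g(\psi^7dN,dN)=27720\int_{S^{15}}ab^3.
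\end{equation}
In particular $\tr\psi^8\neq0$, and in the orientation it defines we have
$\int ab^3=(2\pi)^8$.

\pfill
\textbf{Proof of Theorem \ref{oct}:}\quad
By Lemma \ref{bdry} the value $\Phi_F(g^\rho)$ is analytic in $\rho>-1$. As in
\cite{w} we may therefore assume $\lambda=\cos^2r$ with $0<r<\frac\pi2$. Put
$\varepsilon:=\sin^2r=-\rho$. The embedding
$$
 \iota_r:\;S^{15}\longrightarrow\R^{16}\oplus\R^9,\qquad
 P\longmapsto(\cos r\;P,\;\tfrac12\sin r\;N)
$$
has differential $(\cos r\,(\xi+J_\theta P),\,\sin r\,\theta)$, so it induces
the metric $g^\rho$. Its position vector is a parallel normal field. The
orthogonal complement of this field in the normal bundle is identified
isometrically with $\R^9=E\oplus\R N$ by
$$
 u\longmapsto(-\sin r\;J_uP,\;\cos r\;u),\qquad
 N\longmapsto\frac{(-\sin r\;P,\;2\cos r\;N)}{\sqrt{1+3\lambda}}.
$$
Differentiating and projecting we see that the normal connection is
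$D^{\varepsilon,t}$ with $t=\sqrt{1+3\lambda}$.

Let the subscript $\lambda$ denote the rescaling of all $\gamma_i$ by
$\sqrt\lambda$. For every $t>0$ equation (\ref{curv}) reads
$$
 R^{\varepsilon,t}=\varepsilon\,\Psi_\lambda\qquad\text{with}\qquad
 \ell=\frac{4-t^2}\varepsilon,\qquad\kappa=\frac{t^2}\lambda.
$$
For the normal connection $\ell=3$ and $\kappa=3+\frac1\lambda$. By
(\ref{compl}) and Lemma \ref{model} the power sums of $g^\rho$ are
\begin{align*}
 s_1&=\rho^2(b-\Omega),\\
 s_2&=\rho^4\big(11\Omega^2-(22+150\lambda)b\Omega
 -(1+18\lambda+90\lambda^2)b^2-(2\lambda^2+16\lambda^3)a_6\big),\\
 s_3&=\rho^6(1+27\lambda+189\lambda^2+234\lambda^3)\,b^3.
\end{align*}
By Lemma \ref{rel} the form $s_1$ has the primitive $-\rho^2a$, and $s_2$ has
the primitive
$$
 \rho^4\Big(11a\Omega-(11+30\lambda)ab-\tfrac25(2+8\lambda+15\lambda^2)a_5
 +\tfrac4{35}(1+4\lambda+10\lambda^2+20\lambda^3)\zeta\Big).
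$$
The only products of complementary bidegree between these $7$-- and
$8$--forms are $a\Omega\cdot a_6$, $ab\cdot b^2$, $a_5\cdot b\Omega$ and
$\zeta\cdot\Omega^2$. They equal $-9$, $1$, $3$ and $63$ times $ab^3$. In
units of $(2\pi\rho)^8$ Lemma \ref{bdry} thus gives the following integrals
over $B^{16}$:
\begin{align*}
 \textstyle\int s_1^4&=-1,&
 \textstyle\int s_1^2s_2&=1+18\lambda+108\lambda^2+144\lambda^3,\\
 \textstyle\int s_1s_3&=-(1+27\lambda+189\lambda^2+234\lambda^3),&
 \textstyle\int s_2^2&=143+1116\lambda+4356\lambda^2+8568\lambda^3.
\end{align*}

It remains to integrate $s_4$. Apply (\ref{compl}) to the tangent and normal
bundles of the family of embeddings over $[0,r]\times S^{15}$. Together with
Lemma \ref{bdry} this shows
$$
 \int_{B^{16}}s_4=-4\int_{\mathrm{path}}\int_{S^{15}}
 \tr\big(\dot D^{\varepsilon,t}(R^{\varepsilon,t})^7\big)
$$
for any path of parameters from $(0,2)$ to $(\varepsilon,\sqrt{1+3\lambda})$.
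We choose a path with two legs.

The first leg follows the curve $t=2\sqrt{1-\varepsilon}$, parametrized by
$\varepsilon=1-\lambda$. By Lemma \ref{struc} the derivative of the connection
along it is $\lambda^{-1/2}\Gamma_\lambda$ and the curvature is
$\varepsilon\psi_\lambda$. The rescaling multiplies forms of top degree by
$\lambda^{7/2}$. So by (\ref{norm}) this leg contributes to
$(2\pi)^{-8}\int s_4$ the amount
$$
 -4\cdot27720\int_0^\varepsilon y^7(1-y)^3\,dy
 =-84\,\rho^8\,(1+8\lambda+36\lambda^2+120\lambda^3).
$$

On the second leg $\varepsilon$ is fixed and $t^2=4\lambda+y\varepsilon$ with
$y\in[0,1]$, so that $\ell=4-y$ and $\kappa=\ell+\frac y\lambda$. By Lemma
\ref{model}
$$
 \tr\big((\theta\wedge N)(R^{\varepsilon,t})^7\big)\,dt
 =-2\,g\big((R^{\varepsilon,t})^7N,\theta\big)\,dt
 =-\rho^8\lambda^3\,\Pi(\ell,\kappa)\,ab^3\,dy,
$$
where
$$
 \lambda^3\Pi=(180+216\ell+15\ell^2+4\ell^3)\lambda^3
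 +(102+33\ell+6\ell^2)y\lambda^2+(14+4\ell)y^2\lambda+y^3.
$$
This leg contributes
$4\rho^8\int_0^1\lambda^3\Pi\,dy=\rho^8(1+36\lambda+558\lambda^2+5184\lambda^3)$.
Adding the two contributions we obtain
$$
 \int_{B^{16}}s_4=-(2\pi\rho)^8\,(83+636\lambda+2466\lambda^2+4896\lambda^3).
$$
Inserting the five integrals into (\ref{phi}) proves the theorem.\qed

\end{document}
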